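\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2cm]{geometry}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cay}{\operatorname{Cay}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{\textbf{Perfect state transfer in Grover walks on regular graphs:\\ the walk-regular classification and unbounded valency}}
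\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the connected walk-regular graphs with perfect state transfer in the Grover walk are $K_2$, the even cycles, and the lexicographic products $C_m[\overline K_2]$ with $4\nmid m$. The same graphs are the only connected regular graphs in which every vertex takes part in perfect state transfer. As a consequence, we list all pairs $(\Gamma,S)$, with $\Gamma$ an arbitrary finite group, whose Cayley graph is connected and has perfect state transfer. This extends the abelian classification of Bhakta and Bhattacharjya and the dihedral classification of Bhakta, Bhattacharjya and Cao. Regular graphs in general behave differently. Odd valencies greater than $1$ remain impossible, but we give an example of valency $8$ and construct examples of arbitrarily large valency.
\end{abstract}

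\section{Introduction}
The Grover walk is a discrete-time quantum walk whose evolution is determined by a graph. One of the basic questions about it is which graphs carry a state located at one vertex to another vertex with probability $1$. For Cayley graphs, explicit answers are known over abelian groups~\cite{abelian} and dihedral groups~\cite{dihedral}. We answer the question for all walk-regular graphs, and hence for all vertex-transitive graphs (Theorem~\ref{main1}). We also show that the resulting bound on the valency does not extend to regular graphs (Theorem~\ref{main3}). We begin with the definitions.

\subsection{Grover walks and perfect state transfer}
Graphs are finite and simple. Each edge $uv$ of a graph $G$ gives two arcs $(u,v)$ and $(v,u)$. Let $N$ be the vertex-by-arc matrix whose $(u,a)$-entry is $1/\sqrt{\deg u}$ if $a$ ends at $u$, and $0$ otherwise. Let $R$ be the permutation matrix that reverses all arcs. The \emph{Grover walk} has evolution matrix $U=R(2N^*N-I)$, and the state attached to a vertex $u$ is $N^*\ee_u$; see~\cite{KS}.

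\begin{defi}
There is \emph{perfect state transfer} from $u$ to a vertex $v\ne u$ at time $\tau\ge1$ if $U^\tau N^*\ee_u$ is a unimodular multiple of $N^*\ee_v$.
\end{defi}

We write $A$ for the adjacency matrix. A graph is \emph{walk-regular} if every power of $A$ has constant diagonal. Two vertices are \emph{twins} if they have the same neighbourhood. The graph $C_m[\overline K_2]$ is obtained from the cycle $C_m$ by replacing each vertex with two twins.

\subsection{Motivation and main results}
Let $S=S^{-1}$ be a nonempty subset of $\Gamma\setminus\{1\}$, where $\Gamma$ is a finite group. In $\cay(\Gamma,S)$, the elements $u$ and $v$ are adjacent when $uv^{-1}\in S$. Pairs $(\Gamma,S)$ and $(\Gamma',S')$ are \emph{equivalent} if some isomorphism $\Gamma\to\Gamma'$ maps $S$ onto $S'$.

Zhan~\cite{zhan} found infinitely many $4$-regular circulants with perfect state transfer, and Kubota and Yoshino~\cite{KY} determined all such circulants of valency at most $4$. Our starting point is the following result of Bhakta and Bhattacharjya.

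\begin{theorem}[\cite{abelian}]\label{known}
A Cayley graph with perfect state transfer has valency $1$, $2$ or $4$. A connected Cayley graph over an abelian group has perfect state transfer if and only if it is $K_2$, an even cycle, or $C_m[\overline K_2]$ with $m\ge3$ and $4\nmid m$. Up to equivalence, the abelian pairs of valency $4$ are those in \textup{(iv)} and \textup{(v)} of Theorem~\ref{main2} below.
\end{theorem}

Bhakta, Bhattacharjya and Cao~\cite{dihedral} obtained the corresponding list for dihedral groups. There are also results for normal Cayley graphs~\cite{normal}, for association schemes and distance-regular graphs~\cite{schemes}, and for strongly regular and strongly walk-regular graphs~\cite{KSYY}. Our first theorem needs no group.

\begin{theorem}\label{main1}
For a connected regular graph $G$ with at least two vertices, the following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)},nosep]
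\item $G$ is walk-regular and has perfect state transfer.
\item There is perfect state transfer from every vertex of $G$, at a time that may depend on the vertex.
\item $G$ is $K_2$, an even cycle, or $C_m[\overline K_2]$ with $m\ge3$ and $4\nmid m$.
\end{enumerate}
\end{theorem}

Vertex-transitive graphs and graphs in association schemes are walk-regular. So are connected regular graphs with at most four distinct eigenvalues~\cite{vandam}. In particular, no connected $k$-regular graph with distinct eigenvalues $k,k/2,0,-k/2$ has perfect state transfer. This is the form of the spectrum to which the strongly walk-regular case is reduced in~\cite{KSYY}.

The second theorem lists the Cayley representations of the graphs in Theorem~\ref{main1}.

\begin{theorem}\label{main2}
Let $\Gamma$ be a finite group generated by $S$. Then $\cay(\Gamma,S)$ has perfect state transfer if and only if $(\Gamma,S)$ is equivalent to one of the following pairs.
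\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item $(\Z_2,\{1\})$.
\item $(\Z_{2n},\{\pm1\})$, where $n\ge2$.
\item $(\langle x,y\mid x^2=y^2=(xy)^n=1\rangle,\{x,y\})$, where $n\ge2$.
\item $(\Z_{2m},\{\pm1,m\pm1\})$, where $m\ge3$ and $4\nmid m$.
\item $(\Z_m\times\Z_2,\{(\pm1,0),(\pm1,1)\})$, where $m\ge6$ and $m\equiv2\pmod4$.
\item $(\langle a,h\mid a^m=h^2=1,\ hah=a^{-1}\rangle,\{a,a^{-1},ah,a^{-1}h\})$, where $m\ge3$ and $4\nmid m$.
\item $(\langle c,x,h\mid c^n=h^2=1,\ h\text{ central},\ xcx^{-1}=c^{-1},\ x^2=h^i\rangle,\{x,xh,cx,cxh\})$, where $n\ge3$ is odd and $i\in\{0,1\}$.
\end{enumerate}
\end{theorem}

These theorems suggest that every regular graph with perfect state transfer has valency $1$, $2$ or $4$. Our third theorem shows that the restriction on parity survives, while the bound does not.

\begin{theorem}\label{main3}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},nosep]
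\item No regular graph of odd valency $k\ge3$ has perfect state transfer.
\item There is a connected $8$-regular graph on $80$ vertices with perfect state transfer at time $10$.
\item There is a power of two $K$ with the following property. For every positive integer $d$ and all sufficiently large $j$, some connected bipartite regular graph of valency $Kd\,3^j$ has perfect state transfer.
\end{enumerate}
\end{theorem}

We do not know whether every even valency occurs. The smallest case left open here is $6$.

\section{Preliminary results}
Throughout, $G$ is $k$-regular, $q=k/2$ and $P=A/k$. Let $T_n$ be the Chebyshev polynomial with $T_n(\cos\theta)=\cos n\theta$.

\subsection{Characterizations of perfect state transfer}
\begin{lemma}[\cite{KY,GS}; see also \cite{abelian}]\label{criterion}
There is perfect state transfer from $u$ to $v\neq u$ at time $\tau$ if and only if $T_\tau(P)\ee_u=\ee_v$.
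\end{lemma}

The matrix $T_\tau(P)$ is symmetric and has norm at most $1$. Hence $T_\tau(P)\ee_u=\ee_v$ implies $T_\tau(P)\ee_v=\ee_u$, so $\ee_u\pm\ee_v$ are eigenvectors of $T_\tau(P)$ with eigenvalues $\pm1$.

\begin{lemma}\label{twins}
Let $u,v$ be twins and let $\tau\equiv2\pmod4$. If $T_\tau(P)$ fixes $\ee_u+\ee_v$, then there is perfect state transfer from $u$ to $v$ at time $\tau$.
\end{lemma}
\begin{proof}
We have $P(\ee_u-\ee_v)=0$ and $T_\tau(0)=-1$. Now apply Lemma~\ref{criterion}.
\end{proof}

\subsection{Algebraic integers and trace identities}
The next proof applies to a single vertex the argument given for Cayley graphs in~\cite{abelian}.

\begin{proof}[\textbf{Proof of Theorem~\ref{main3}(i)}]
Suppose that $T_\tau(P)\ee_u=\ee_v$. The eigenvalues $\mu$ of $P$ on whose eigenspaces $\ee_u$ has a nonzero projection form a set closed under algebraic conjugation. They satisfy $T_\tau(\mu)=\pm1$, so $2\mu$ is an algebraic integer. So is $k\mu$, and hence so is $\mu$, as $k$ is odd. All conjugates of $\mu$ lie in $[-1,1]$ and their product is an integer, so $\mu\in\{0,\pm1\}$. Therefore $T_\tau(P)\ee_u$ is one of $P\ee_u$, $\ee_u$ and $(2P^2-I)\ee_u$. The first has $k$ nonzero entries and the other two are nonzero at $u$. None of them is $\ee_v$.
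\end{proof}

We replace the trace inequalities of~\cite{abelian} by exact identities. Galois automorphisms were used for a related periodicity problem in~\cite{KSY}.

\begin{lemma}\label{traces}
Let $k\ge4$, and suppose that $T=T_\tau(P)$ satisfies $T^2=I$. Put $Q=A^2/q^2-2I$. Then $\tau$ is even. If $4\mid\tau$, then $\tr((I-T)Q)=0$. If $\tau\equiv2\pmod4$, then
\begin{equation}\label{galois}
\tr\bigl(T(Q^2-2I)\bigr)=\tr Q\qquad\text{and}\qquad \tr(Q^2-2I)=\tr(TQ).
\end{equation}
\end{lemma}
\begin{proof}
For $\epsilon=\pm1$, the space $\ker(T-\epsilon I)$ is rational and $Q$-invariant. The eigenvalues of $Q$ on it have the form $z^2+z^{-2}$ with $z^\tau=\epsilon$, and conjugate eigenvalues have equal multiplicities.

If $4\mid\tau$ and $\epsilon=-1$, then the order of $z^2$ is divisible by $4$. Thus $-z^2$ is conjugate to $z^2$, and $Q$ has trace $0$ on $\ker(T+I)$.

If $\tau\equiv2\pmod4$, then $\epsilon z^2$ has odd order, so it is conjugate to its square $z^4$. Thus $\epsilon Q$ and $Q^2-2I$ have the same trace on $\ker(T-\epsilon I)$. Adding and subtracting these two equalities gives \eqref{galois}.

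If $\tau$ is odd, apply \eqref{galois} to $T_{2\tau}(P)=I$. This gives $\tr((Q+I)^2)=3\tr(Q+I)=3|V(G)|(4/k-1)\le0$, which is impossible because $2$ is an eigenvalue of $Q$.
\end{proof}

\section{Walk-regular graphs and transfer from every vertex}
Let $x\ne y$ be vertices, let $F$ be their set of common neighbours, and put $r=|F|$. In the sum $(A^4)_{xy}=\sum_w(A^2)_{xw}(A^2)_{yw}$, the terms $w=x,y$ contribute $2kr$. Every other term is at least the square of the number of neighbours of $w$ in $F$. Hence
\begin{equation}\label{walks}
(A^4)_{xy}\ \ge\ 2kr+\sum_{a,b\in F}\bigl((A^2)_{ab}-2\bigr)\ \ge\ (3k-2)r,
\end{equation}
where each summand is nonnegative.

\begin{lemma}\label{permutation}
Let $G$ be connected with $k\ge4$. If $T=T_\tau(P)$ is a permutation matrix other than $I$, then $G\cong C_m[\overline K_2]$ for some $m\ge3$.
\end{lemma}
\begin{proof}
Since $T$ is symmetric and commutes with $A$, it represents an automorphism $\sigma$ of order $2$. Let $V_0$ and $V_1$ be the sets of fixed and moved vertices. For $x\in V_1$, let $F(x)$ be the set of common neighbours of $x$ and $\sigma x$, and put $r(x)=|F(x)|$. The diagonal entry of $(I-T)Q$ is $0$ on $V_0$ and $(k-r(x))/q^2-2<0$ at $x\in V_1$. By Lemma~\ref{traces}, $\tau\equiv2\pmod4$. The first identity in \eqref{galois} now reads
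\begin{equation}\label{sumzero}
\sum_x\Bigl((A^4)_{x,\sigma x}-4q^2(A^2)_{x,\sigma x}+2q^3(q-1)\Bigr)+2q^4|V_0|=0.
\end{equation}

The set $F(x)$ is $\sigma$-invariant. Keeping the terms $b=a$ and $b=\sigma a$ in \eqref{walks}, we get
\[
(A^4)_{x,\sigma x}\ge(3k-2)r(x)+\sum_{a\in F(x)\cap V_1}(r(a)-2)\qquad(x\in V_1).
\]
For $a,x\in V_1$ we have $a\in F(x)$ if and only if $x\in F(a)$. Also, each fixed vertex lies in at most $k$ of the sets $F(a)$. Therefore
\[
\sum_{x\in V_1}\ \sum_{a\in F(x)\cap V_1}(r(a)-2)\ \ge\ \sum_{a\in V_1}r(a)(r(a)-2)-k(k-2)|V_0|.
\]
For $x\in V_0$ we use $(A^4)_{xx}\ge2k^2-k$. Substitution in \eqref{sumzero} gives
\[
0\ge\sum_{x\in V_1}p(r(x))+2q(q-1)(2q^2-3q-1)|V_0|,\qquad p(r)=r^2-(4q^2-6q+4)r+2q^3(q-1).
\]
As $q\ge2$, the coefficient of $|V_0|$ is positive and $p$ is strictly decreasing on $[0,2q]$. Moreover,
\[
p(2q)=2q(q-1)(q-2)^2.
\]
It follows that $q=2$, $V_0=\emptyset$ and $r(x)=4$ for all $x$. Thus $\sigma$ pairs the vertices into twins. Identifying each pair gives a connected simple $2$-regular graph, that is, a cycle.
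\end{proof}

\begin{lemma}\label{walkregular}
Let $G$ be walk-regular with $k\ge4$. If $T=T_\tau(P)$ maps $\ee_u$ to $\ee_v$, where $v\neq u$, then $T$ is a permutation matrix.
\end{lemma}
\begin{proof}
Every polynomial in $A$ has constant diagonal. The positive semidefinite matrix $I-T^2$ therefore has zero diagonal, so $T^2=I$. Put $r=(A^2)_{uv}$. The $(u,u)$-entry of $(I-T)Q$ is negative, so $\tau\equiv2\pmod4$ by Lemma~\ref{traces}. The identities \eqref{galois} hold for the $(u,u)$-entries, and give
\begin{equation}\label{local}
(A^4)_{uv}=4q^2r-2q^3(q-1),\qquad (A^4)_{uu}=q^2r+8q^3-2q^4.
\end{equation}
Comparison with \eqref{walks} yields $q^3/(2q-1)\le r\le2q$. Since $q$ is an integer by Theorem~\ref{main3}(i), the pair $(k,r)$ is $(6,6)$, $(4,3)$ or $(4,4)$.

Suppose that $(k,r)=(6,6)$. Put $y=\ee_u+\ee_v$ and $n=\tau/2$, and define $p$ by $p(2\cos\theta)=\sin n\theta/\sin\theta$. Then $p$ is an integer polynomial of degree $n-1$ with $p(0)=\pm1$, and $1-T_\tau(x)=2(1-x^2)p(2x)^2$. Hence the integer vector $w=3^{n-1}p(A/3)y$ satisfies $P^2w=w$, so it takes equal values at the two ends of any walk of length $2$. On the other hand, $Ay\equiv0\pmod2$ gives $w\equiv y\pmod2$. A walk of length $2$ from $u$ to a vertex outside $\{u,v\}$ gives a contradiction.

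Suppose that $(k,r)=(4,3)$. Then $A(\ee_u-\ee_v)=\ee_a-\ee_b$ for some $a,b$, so $\|A^2(\ee_u-\ee_v)\|^2\le8$. By \eqref{local} this squared norm is $24$, a contradiction.

Thus $k=4$ and $u,v$ are twins. Let $E$ be the orthogonal projection onto $\ker A$. Since $\ker A\subseteq\ker(T+I)$, we have $E\ee_u=(\ee_u-\ee_v)/2$, so all diagonal entries of $E$ are $1/2$. As $\tr T=0$, the two kernels have the same dimension, and $T=I-2E$.

No two vertices have exactly three common neighbours. Otherwise some $\ee_a-\ee_b$ with $a\neq b$ lies in the range of $A$. Then $E\ee_a=E\ee_b$ and $\|E(\ee_a+\ee_b)\|^2=2$, so $A(\ee_a+\ee_b)=0$, which is absurd. For each $x$, the numbers $(A^2)_{xy}$ with $y\ne x$ have sum $12$, and their squares have sum $32$ by \eqref{local}. One of them exceeds $2$, so $x$ has a twin $x'$. From $E(\ee_x-\ee_{x'})=\ee_x-\ee_{x'}$ we obtain $E_{xx'}=-1/2$, that is, $T_{xx'}=1$.
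\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{main1}}]
The graphs $K_2$, $C_m$ and $C_m[\overline K_2]$ are abelian Cayley graphs. By Theorem~\ref{known}, (c) implies (a) and (b), and the converses hold for $k\le2$. Valency $3$ is excluded by Theorem~\ref{main3}(i). For $k\ge4$ it suffices, again by Theorem~\ref{known}, to verify the hypothesis of Lemma~\ref{permutation}.

Under (a), this is Lemma~\ref{walkregular}. Under (b), choose a transfer time $\tau_x$ for each vertex $x$, and let $\tau$ be their least common multiple. Since $T_{jn}=T_j\circ T_n$, the matrix $T_\tau(P)$ fixes $\ee_x$ if $\tau/\tau_x$ is even, and maps it to another standard basis vector if $\tau/\tau_x$ is odd. The second case occurs for at least one $x$.
\end{proof}

\section{Complete classification of Cayley representations}
\begin{proof}[\textbf{Proof of Theorem~\ref{main2}}]
The pairs (i)--(iii) give $K_2$ and even cycles. The pairs (iv)--(vii) give $C_m[\overline K_2]$, with $m=2n$ in (vii). So all of them have perfect state transfer.

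Conversely, apply Theorem~\ref{main1}. If $|S|\le2$, then $S$ consists of one involution, two mutually inverse elements, or two involutions. This gives (i)--(iii). Otherwise $\cay(\Gamma,S)\cong C_m[\overline K_2]$ with $4\nmid m$. Since $m\ne4$, the identity has a unique twin $h$. Hence $H=\{g:Sg=S\}=\{1,h\}$ is a subgroup, and the twin pairs are the cosets $Hg$. Right multiplication gives a vertex-transitive action of $\Gamma$ on the $m$-cycle of these cosets, with stabilizer $H$.

If $H$ is not normal, the action is faithful. As $|\Gamma|=2m$, the group $\Gamma$ is the full automorphism group of the cycle, and $h$ is a reflection. For a rotation $a$ through one step we have $S=Ha\cup Ha^{-1}$, which is (vi).

If $H$ is normal, then $h$ is central and $\cay(\Gamma/H,S/H)\cong C_m$. If $S/H$ consists of two mutually inverse elements, then $\Gamma/H$ is cyclic and $\Gamma$ is abelian, so Theorem~\ref{known} gives (iv) or (v). Otherwise $S/H$ consists of two involutions $xH$ and $yH$, and $\Gamma/H$ is dihedral of order $m=2n$ with $n\ge3$ odd. The preimage of its rotation subgroup is $\langle c\rangle\times H$, where $c$ is the element of order $n$ in $yxH$. The subgroup $\langle c\rangle$ is characteristic in this preimage, so $xcx^{-1}=c^{-1}$. Finally, $x^2\in H$ and $S=xH\cup cxH$. This is (vii).
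\end{proof}

\section{Regular graphs of large valency}\label{large}
We repeatedly use the following fact. If nonnegative integers $d_i\le w$ have sum $wd$, then there is a simple bipartite graph with degrees $d_i$ on one side and $w$ vertices of degree $d$ on the other. It is obtained by assigning the edges to the $w$ vertices in cyclic order.

\subsection{The valency-eight example}
\begin{proof}[\textbf{Proof of Theorem~\ref{main3}(ii)}]
Take sets $X_0,\dots,X_4$ of sizes $2,8,8,16,6$ and sets $Y_1,\dots,Y_4$ of sizes $8,8,16,8$. Join them by biregular bipartite graphs, so that the numbers of neighbours from $X_i$ to $Y_j$ and from $Y_j$ to $X_i$ are given by
\[
\begin{pmatrix}8&0&0&0\\4&4&0&0\\2&2&4&0\\0&1&3&4\\0&0&8&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2&4&2&0&0\\0&4&2&2&0\\0&0&2&3&3\\0&0&0&8&0\end{pmatrix},
\]
respectively. The graph is connected and $8$-regular, and the two vertices of $X_0$ are twins. Let $y$ be the indicator vector of $X_0$. Listing values on the cells, we have
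\[
Ay=(2,0,0,0),\quad A^2y=(16,8,4,0,0),\quad A^3y=(72,40,8,0),\quad A^4y=(576,448,256,64,64).
\]
So $(A^4-48A^2+256I)y$ is $64$ times the indicator vector of $\bigcup X_i$. With $B=2P$, this gives $(B^2-4I)(B^4-3B^2+I)y=0$. The roots of this polynomial in $B$ are the numbers $2\cos(j\pi/5)$. Hence $T_{10}(P)y=y$, and Lemma~\ref{twins} applies.
\end{proof}

The rest of the section proves Theorem~\ref{main3}(iii). The idea is to start from a path with $a+b$ edges, whose Grover walk is periodic, and to cut it at a vertex into arms of lengths $a$ and $b$. The effect of the arms on that vertex is recorded by a measure. As in Foster's synthesis of electrical networks~\cite{foster}, we split this measure into a sum and realize each summand by its own graph, called a branch. One branch will contain the twins. We obtain the branches by rounding weighted models to simple graphs and then subdividing them. Subdivision also produces periodic walks in~\cite{bethe}.

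\subsection{Branches and subdivision}
A \emph{branch} is a bipartite graph with sides $X,Y$ and a nonempty \emph{port} $\Pi\subseteq X$ such that
\begin{itemize}[nosep]
\item the vertices of $\Pi$ have degree $q$ and all other vertices have degree $2q$;
\item $A^j\one_\Pi$ is constant on $\Pi$ for every $j\ge0$.
\end{itemize}
Let $W:\R^Y\to\R^X$ be its biadjacency matrix. The \emph{measure} $\mu$ of the branch is $1-\lambda/4$ times the spectral measure of $\one_X$ for $WW^t/q^2$, where $\lambda$ denotes the spectral variable. Write $|\mu|$ for the total mass, and set
\[
\vol(\mu)=\int\frac{4\,d\mu}{4-\lambda},\qquad F_\mu(\theta)=\int\frac{2\sin2\theta}{4\cos^2\theta-\lambda}\,d\mu .
\]
We use the same linear expressions for signed measures. Note that $F_\mu$ determines $\mu$.

We have $\one_\Pi=\frac12(4I-WW^t/q^2)\one_X$. So $\one_\Pi$ has spectral measure $(4-\lambda)\mu$, and $|\Pi|=2|\mu|$. For generic $\theta$, it follows that
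\begin{equation}\label{response}
g_\theta=q(2q\cos\theta\,I-A)^{-1}\one_\Pi\quad\text{takes the value}\quad \cos\theta+\sin\theta\,F_\mu(\theta)/|\mu|\quad\text{on }\Pi .
\end{equation}

\begin{lemma}\label{subdivide}
Suppose that the sides of a branch with measure $\mu$ are partitioned into classes on which all vectors $A^j\one_\Pi$ are constant. Let $r$ be a positive integer. Suppose that, for any two classes on opposite sides, the number $E$ of edges between them satisfies $q\mid rE$ and $rE\ge2q^2$. Then for each odd $n\ge3$ there is a branch whose measure $\mu'$ satisfies $F_{\mu'}(\theta)=rF_\mu(n\theta)$.
\end{lemma}
\begin{proof}
Take $r$ copies of each vertex and discard the edges. Between two classes on opposite sides, insert $n-1$ layers of $rE/q$ vertices, and join consecutive layers $q$-regularly. Join each of the two classes to its nearest layer so that each layer vertex receives $q$ edges, and each copied vertex sends as many edges as it originally sent to the other class. Similarly attach $n-1$ layers of size $r|\Pi|\ge q$ to the copies of $\Pi$. The outermost of these is the new port.

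Give the copied vertices their values under $g_{n\theta}$. Between classes with values $x$ and $y$, give the $j$th layer the value $(x\sin(n-j)\theta+y\sin j\theta)/\sin n\theta$. On the layers attached to $\Pi$, use the same formula with $y=1$. The identity $\sin(n-1)\theta+\sin\theta\cos n\theta=\cos\theta\sin n\theta$ shows that this is the function $g'_\theta$ of the new graph. It is constant on the new port, so the new graph is a branch. Its value there is $\cos\theta+\sin\theta\,(g_{n\theta}|_\Pi-\cos n\theta)/\sin n\theta$. Now use \eqref{response}.
\end{proof}

We call $n$ the \emph{length} and $r$ the \emph{factor} of the subdivision.

Let $\delta_n$ be the sum of the unit masses at $4\cos^2((2j-1)\pi/2n)$ for $1\le j\le n$. The partial fraction expansion of $T_n'/T_n$ gives
\begin{equation}\label{tangent}
F_{\delta_n}(\theta)=n\tan n\theta,\qquad|\delta_n|=n,\qquad\vol(\delta_n)=n^2.
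\end{equation}
The measure $\delta_n$ has an atom at $0$, of mass $1$, exactly when $n$ is odd. For odd $l$, the measure $\delta_{ln}-\delta_n$ is nonnegative and vanishes on $\supp\delta_n$. Measures with indices of opposite parity have disjoint supports.

Define $\psi_j\in\Z[\lambda]$ by $\psi_j(4\cos^2\theta)=2\cos2j\theta$. Summing geometric series, and expanding $\sin^2j\theta/\sin^2\theta$ in cosines, gives
\begin{equation}\label{moments}
\int\psi_j\,d\delta_n=0\quad(0<j<n),\qquad\int\frac{4\psi_j}{4-\lambda}\,d\delta_n=2n(n-2j)\quad(0\le j\le n).
\end{equation}
In particular, $\delta_n$ has mean $2$ for $n\ge2$. Every polynomial in $\Z[\lambda]$ has integer integrals against $\delta_n$ and against $4\delta_n/(4-\lambda)$. We also need
\[
\sigma_n=\tfrac{135}{64}(\delta_{6n}-\delta_{2n})+\tfrac3{64}(\delta_{18n}-\delta_{6n}),
\]
whose coefficients are chosen so that $|\sigma_n|=|\delta_{9n}|$ and $\vol(\sigma_n)=\vol(\delta_{9n})$.

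To a finitely supported positive measure $\mu$ on $[0,4)$ we attach
\begin{equation}\label{spaces}
\XX=L^2\Bigl(\frac{4\mu}{4-\lambda}\Bigr),\quad\YY=L^2\Bigl(\frac{\lambda\mu}{4-\lambda}\Bigr),\quad Wy=\frac{q\lambda}2\,y,\quad W^*x=2qx,\quad\varpi=\frac{4-\lambda}2\,\one\in\XX .
\end{equation}
Here $W:\YY\to\XX$, and $W\one=2q\one-q\varpi$. If $\mu$ has mean $2$, then $\ip\varpi\varpi=\ip\varpi\one=2|\mu|$. To construct a branch with measure $\mu$, we shall realize \eqref{spaces} by functions on a graph, with $\varpi=\one_\Pi$.

\subsection{Weighted models}
A \emph{model} is a nonnegative matrix $M$ with $\|M\|<2$, together with positive vectors $\xi,\zeta$ such that
\[
M^t\xi=2\zeta,\qquad M\zeta=2\xi-\xi_1\ee_1 .
\]
Its measure is $1-\lambda/4$ times the spectral measure of $\xi$ for $MM^t$. Row $i$ represents about $q\xi_i^2$ vertices, column $j$ represents about $q\zeta_j^2$ vertices, and the first row represents the port. The numbers $M_{ij}/(\xi_i\zeta_j)$ are the \emph{densities}, and the model is \emph{strict} if they all lie in $(0,1)$. Since $M_{ij}\zeta_j\le2\xi_i$,
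\begin{equation}\label{density}
M_{ij}/(\xi_i\zeta_j)\le2/\zeta_j^2,
\end{equation}
with strict inequality if row $i$ has another positive entry. Orthogonal changes of the row and column coordinates that fix the first row coordinate preserve the defining equations and the measure.

Every finitely supported positive measure on $(0,4)$ with mean $2$ has a \emph{path model}, in which $M$ is bidiagonal. To obtain it, take $q=1$ in \eqref{spaces}, orthonormalize $\varpi,W^*\varpi,WW^*\varpi,\dots$, and let $\xi,\zeta$ be the coordinate vectors of $\one$. They are positive because $\xi=2\xi_1(4I-MM^t)^{-1}\ee_1$.

View a path model as a path with edge weights $M_{ij}\xi_i\zeta_j$ and a dangling edge of weight $\xi_1^2$ at its first vertex. The weighted degrees are $2\xi_i^2$ and $2\zeta_j^2$. The computation in Lemma~\ref{subdivide} applies to weighted paths: replacing every edge by $n$ edges of $r$ times its weight changes $F(\theta)$ to $rF(n\theta)$. For even $n$, the path model of $(\kappa/n)\delta_n$ has $n$ vertices and all edge weights $2\kappa$.

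The next lemma is a case of the perturbation method behind the strong spectral property~\cite{ssp}.

\begin{lemma}\label{positive}
Let $S$ be the adjacency matrix of a positively weighted bipartite graph. Suppose that the vertices $1,\dots,z$ form a path, that the vertices numbered at least $z$ induce a complete bipartite graph, and that there are no other edges. Then there is a skew-symmetric matrix $L$, preserving both sides and satisfying $L\ee_1=0$, such that $e^{\epsilon L}Se^{-\epsilon L}$ has entry $\epsilon+O(\epsilon^2)$ at every nonadjacent pair on opposite sides.
\end{lemma}
\begin{proof}
We need
\[
\sum_lL_{il}S_{lj}-S_{i,i-1}L_{i-1,j}-S_{i,i+1}L_{i+1,j}=1
\]
for $i<z$ and $j>i+1$ on opposite sides, with the middle term absent for $i=1$. Only indices $l>i$ contribute. Start with a zero first row. For $i=1,\dots,z-1$ in turn, these equations determine the entries of row $i+1$ above the diagonal. Set the remaining entries above the diagonal to zero.
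\end{proof}

A model \emph{carries} a number $\lambda$ if $\lambda$ is a squared singular value of an orthogonal direct summand of $M$ that is orthogonal to $\xi$ and $\zeta$.

\begin{lemma}\label{sheets}
Let $M'$ be a positive submatrix of a model that avoids the first row, and let $\lambda_1,\dots,\lambda_p\in(0,\|M'\|^2)$. By splitting each row and column of $M'$ into $2p$ copies, one obtains a model, orthogonally equivalent to $M\oplus M''$, that has the same measure and carries every $\lambda_j$ in $M''$. Each density is multiplied by a factor in $(0,2p]$.
\end{lemma}
\begin{proof}
For small $\epsilon>0$, take symmetric stochastic $2\times2$ matrices with second eigenvalues $\sqrt{\lambda_j}/((1-\epsilon)\|M'\|)$. Let $\Theta$ be $1-\epsilon$ times their direct sum, plus the matrix with all entries $\epsilon/2p$. Replace $M'$ by $M'\otimes\Theta$. Divide by $\sqrt{2p}$ the entries joining the copies to the unsplit rows and columns, and also the entries of $\xi,\zeta$ on the copies. The vectors that are constant on each set of copies give the summand $M$. The other summand is $M'\otimes\Theta|_{\one^\perp}$.
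\end{proof}

\subsection{A rounding lemma}
The next lemma turns a strict model into a simple graph while keeping a bounded-dimensional part of the spectrum exact. The principle that a fractional solution, divisibility conditions and short integer relations together yield an exact solution is familiar from design theory; compare~\cite{KLP}. We use two standard facts about lattices of bounded rank~\cite{cassels}. A lattice has a reduced basis, which is orthogonal up to bounded distortion and whose lengths are comparable to the successive minima. Also, the last minimum of a lattice is comparable to the reciprocal of the first minimum of its dual.

\begin{lemma}\label{rounding}
Let $q\to\infty$ through a sequence. For each $q$, let $W:\YY\to\XX$ be a linear map between Euclidean spaces of fixed dimensions, with full lattices $L_X\subset\XX$ and $L_Y\subset\YY$. Let $g=O(q^{2/3})$ and $h\le q$ be positive integers. Suppose that each lattice $L$ contains vectors $\one$ and $p$ with $\ip pp=\ip p\one$, where $p=0$ is allowed in $\YY$. Assume the following on both sides.
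\begin{enumerate}[label=\textup{(R\arabic*)},nosep]
\item $\ip LL\subseteq2g\Z$ and $\ip Lp\subseteq\|p\|^2\Z$. Some homomorphism $L\to\Z$ sends $\one$ to $1$ and $p$ to $0$.
\item $L$ is generated by vectors of norm $q^{O(1)}$. The least nonzero distance from a point of $L$ to $\spn(\one,p)$, divided by $\sqrt q$, tends to infinity.
\item $WL_Y\subseteq L_X$ and $gWL_Y\subseteq hL_X$, and likewise for $W^*$.
\item There are a fixed strict model $(M,\xi,\zeta)$ with at least two rows and two columns, and isometric embeddings $\iota$ of $\XX,\YY$ in its coordinate spaces, such that $M\iota-\iota W/q\to0$ and $M^t\iota-\iota W^*/q\to0$. Moreover, $\iota\one/\sqrt q$ tends to $\xi$ or $\zeta$, and for $p\ne0$ the vector $\iota p/\sqrt q$ tends to $\xi_1\ee_1$ or $\zeta_1\ee_1$, according to the side.
\end{enumerate}
Then for large $q$ there is a simple bipartite graph with sides $X,Y$, and there are isometric embeddings $\XX\subseteq\R^X$ and $\YY\subseteq\R^Y$, such that its biadjacency matrix and its transpose restrict to $W$ and $W^*$. Each side is partitioned into $O(1)$ classes on which the embedded functions are constant. The vector $\one$ is the all-ones vector, and each nonzero $p$ is the indicator of a class. The number of edges between any two classes on opposite sides is a multiple of $h$ and is at least $cq^2$, where $c>0$ is independent of $q$.
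\end{lemma}
\begin{proof}
We describe Steps 1 and 2 for $\XX$. They are the same for $\YY$, with the special label omitted if $p=0$.

\smallskip\noindent\emph{Step 1: labels.}
Measure linear functionals by $|\ell|=\sqrt q\,\|\ell\|$, and scale the norm of quadratic forms so that $\ell^2$ has norm $|\ell|^2$. The \emph{special label} is $\ell_p=\ip p\cdot/\|p\|^2\in L^*$. An \emph{ordinary label} is an $\ell\in L^*$ with $\ell(\one)=1$ and $\ell(p)=0$. By (R1), the ordinary labels form a coset of the dual of the projection of $L$ onto $\spn(\one,p)^\perp$. By (R2), this dual has a reduced basis $(b_j)$ with $q^{-O(1)}\le|b_j|=o(1)$.

Put $a_i(x)=(\iota x)_i/(\xi_i\sqrt q)$, so that $\sum_iq\xi_i^2a_i^2=\|\cdot\|^2$. By (R4), $a_1=\ell_p+o(1)$, and every other $a_i$ is within $o(1)$ of an ordinary label. Fix an ordinary label $\ell_0=a_2+o(1)$ and a small $\delta>0$. For each $j$, choose a bounded increasing sequence of powers of two $1=m_{j0}<m_{j1}<\cdots$, with successive ratios at most $q^{1/4}$, whose last term times $|b_j|$ lies in $[\delta/2,\delta]$. Let $\mathcal V=\{m_{ji}b_j\}$. Call $\ell_0$, $\ell_0+v$ and $\ell_0+v+v'$, for $v,v'\in\mathcal V$, the \emph{reserve labels}. They have two properties.
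\begin{enumerate}[label=(\alph*),nosep]
\item An element of $L^*$ of norm $S$ is an integer combination of $\ell_p$ and the reserve labels, with coefficients $O(S+q^{1/4})$.
\item An integer combination of squares of ordinary labels that has norm $S$ is an integer combination of squares of reserve labels, with coefficients $O(S+q^{1/4})$.
\end{enumerate}
For (a), use the basis $\ell_p,\ell_0,(b_j)$ and expand the coefficient of $b_j$ in the mixed radix $(m_{ji})_i$. For (b), note that the squares of ordinary labels generate the same group as the forms $\ell_0^2$, $2\ell_0b_j+b_j^2$ and $2b_jb_{j'}$. Remove the terms involving $\ell_0$ as in (a), using $\ell_0^2$ and the differences $(\ell_0+v)^2-\ell_0^2$. What remains is an integer combination of the $2b_jb_{j'}$, of norm $O(S+q^{1/4})$. Expand each coefficient in a mixed radix of products $m_{ji}m_{j'i'}$, raising one index at a time. Each $2vv'$ is a second difference of squares of reserve labels, so (b) follows.

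\smallskip\noindent\emph{Step 2: vertices.}
Give each reserve label weight $\epsilon q$, where $\epsilon>0$ is small and fixed. Apply a linear change $I+O(\epsilon)+o(1)$ to the functionals $a_i$ with $i\neq1$, and rescale them to take the value $1$ at $\one$. In this way we get real functionals $a_i'=a_i+O(\epsilon)+o(1)$ vanishing at $p$, with weights $q(\xi_i^2+O(\epsilon)+o(1))$, such that their weighted squares and those of the reserve labels add up to $\|\cdot\|^2-\|p\|^2\ell_p^2$.

Round each $a_i'$ to an ordinary label and each weight to a multiple of $g$. The resulting error has norm $o(q)$. By (R1), it is $g$ times an integer combination of squares of ordinary labels. By (b), we can remove it by changing the reserve weights by multiples of $g$ of size $o(q)+O(gq^{1/4})=o(q)$.

Give $\ell_p$ the weight $\|p\|^2$. We now have $O(1)$ labels $\ell$, with weights $n_\ell\in g\Z$ of order $q$, such that $\sum n_\ell\ell^2=\|\cdot\|^2$. Let $X$ contain a class of $n_\ell$ vertices for each label. Evaluation of the labels is an isometric embedding $J_X:\XX\to\R^X$, and it maps $\one$ and $p$ as required. Define $Y$ and $J_Y$ likewise.

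\smallskip\noindent\emph{Step 3: fractional edges.}
Each label was chosen near the functional of a row or column of the model. Let $D\in\R^{X\times Y}$ contain the corresponding densities. Put $Z_1=DJ_Y-J_XW$ and $Z_2=D^tJ_X-J_YW^*$. By (R4), their rows have norm $(O(\delta+\epsilon)+o(1))\sqrt q$. The rows of $J_X,J_Y$ have norm $O(q^{-1/2})$. Hence
\[
D'=D-(I-J_XJ_X^*)Z_1J_Y^*-J_XZ_2^*
\]
differs from $D$ entrywise by $O(\delta+\epsilon)+o(1)$. For small $\delta$ and $\epsilon$, its entries are bounded away from $0$ and $1$. It is constant on pairs of classes, and direct substitution gives $D'J_Y=J_XW$ and $D'^tJ_X=J_YW^*$. So its block sums $E_{\ell\ell'}$ solve
\begin{equation}\label{blocks}
\sum_{\ell'}E_{\ell\ell'}\ell'=n_\ell\,(\ell\circ W),\qquad\sum_\ell E_{\ell\ell'}\ell=n_{\ell'}\,(\ell'\circ W^*).
\end{equation}

\smallskip\noindent\emph{Step 4: integer edges.}
Let $\Phi,\Psi$ be the integer matrices whose rows are the labels of the two sides, written in dual lattice bases. Then \eqref{blocks} has the form $E\Psi=H_1$, $\Phi^tE=H_2$. Here $\Phi^tH_1=H_2\Psi$, and $H_1,H_2$ are divisible by $h$ by (R3). By (a), $\Phi$ and $\Psi$ have integer left inverses $\Phi^+$ and $\Psi^+$. Thus
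\[
H_1\Psi^++(\Phi^+)^tH_2-(\Phi^+)^t\Phi^tH_1\Psi^+
\]
is a solution with entries in $h\Z$.

Let $\mathcal K_X,\mathcal K_Y$ be the lattices of integer relations among the labels. Rounding a real relation and correcting it by (a) shows that they have covering radius $O(q^{1/4})$. Hence they have bases of vectors of length $O(q^{1/4})$. The homogeneous solutions of \eqref{blocks} are spanned by $\mathcal K_X\otimes\mathcal K_Y$. So \eqref{blocks} has a solution $E$ with entries in $h\Z$ within $O(hq^{1/2})=o(q^2)$ of the block sums of $D'$.

For each label $\ell$, choose an integer vector $d$ with $d\Psi=\ell\circ W$. Then row $\ell$ of $E$, minus $n_\ell d$, lies in $\mathcal K_Y$. Distribute its coefficients in a short basis as evenly as possible among the vertices of the class. Each vertex $x$ of the class receives an integer vector $d(x)$ with $d(x)\Psi=\ell\circ W$. These vectors add up to row $\ell$ of $E$, and each is within $O(q^{1/4})$ of their average. Do the same on $Y$.

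Between the classes $\ell$ and $\ell'$, the numbers $d_{\ell'}(x)/n_{\ell'}+d_\ell(y)/n_\ell-E_{\ell\ell'}/(n_\ell n_{\ell'})$ lie in $(0,1)$, and their row and column sums are the integers $d_{\ell'}(x)$ and $d_\ell(y)$. By integrality of network flows, some $0$-$1$ matrix has the same sums. These matrices define the required graph.
\end{proof}

\subsection{The ordinary branches}
Put $\OO=\Z[1/3]$. In Lemma~\ref{rootmodel} we shall choose an absolute constant $s=2^{i_0}3^{-j_0}$ with $i_0\ge6$. Let $f=2s^2$, and fix any positive multiple $C$ of $2^{2i_0+7}$. Let $m\to\infty$ through the powers of $3^6$, and set
\[
q=Cm .
\]
Any fixed element of $\OO$ becomes an integer when multiplied by a large enough power of $3$. We use this without further comment.

\begin{lemma}\label{ordinary}
Let $\alpha,\beta$ be fixed combinations of the measures $\delta_n$, $n\ge2$, with coefficients in $\frac1{64}\Z$. Suppose that
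\begin{itemize}[nosep]
\item $\alpha$ is positive, has at least two atoms, and has mass $2^i3^j$ with $0\le i\le3$;
\item $\beta$ has total mass $0$ and $\vol(\beta)=0$;
\item $\mu=f(m\alpha+\beta)$ is positive and has no atom at $0$ for large $m$;
\item $(f/C)\alpha$ has a strict model that carries the atoms of $\beta$ outside $\supp\alpha$.
\end{itemize}
Then for large $m$ there is a branch with measure $\mu$. Lemma~\ref{subdivide} applies to it for every power $r$ of $3$ exceeding a constant independent of $m$.
\end{lemma}
\begin{proof}
Use \eqref{spaces}, with $p=\varpi$ in $\XX$ and $p=0$ in $\YY$. Let $D$ be a power of $3$ with $Df\in\Z$, and put
\[
g=32m^{2/3},\qquad h=q/D,\qquad L_Y=\Z\one+Dg\,\Z[\lambda],\qquad L_X=\Z\one+\Z\varpi+\tfrac12Dg^2\,\Z[\lambda].
\]
Inner products of integer polynomials lie in $(f/64)\Z\subseteq(2/D)\Z$. The inner products among the vectors $\one$ and $\varpi$ are $\vol(\mu)$, $\vol(\mu)-|\mu|$ and $2|\mu|$, to which $\beta$ contributes nothing. Hence $\ip LL\subseteq2g\Z$ for large $m$. For $x\in\Z[\lambda]$ we have
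\[
\ip x\varpi/\|\varpi\|^2=|\mu|^{-1}\int x\,d\mu\in(64m|\alpha|)^{-1}\Z,
\]
and $g^2/2=2^9m^{4/3}$ clears this denominator. The support of $\mu$ is the root set of a monic integer polynomial of degree at least $2$. So there is a functional, integral on $\Z[\lambda]$, that sends $1$ to $1$ and $\lambda$ to $4$. This proves (R1).

The masses of the atoms of $\mu$ are bounded below. Thus the distances in (R2) are at least a constant times $g$, and (R2) holds. Condition (R3) follows from \eqref{spaces}, since $W\one=2q\one-q\varpi$, $W^*\varpi=q(4-\lambda)$ and $Dg\mid q$. For (R4), map the normalized indicators of the atoms to the corresponding singular vectors of the model, with signs matching $\xi$ and $\zeta$.

Lemma~\ref{rounding} now gives the branch. Its edge numbers are multiples of $q/D$ and are at least $cq^2$, which proves the last assertion.
\end{proof}

We apply the lemma to two families. Let $\rho\ge3$ be a power of $3$, and put $\eta=\rho m/2$.

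\begin{lemma}\label{families}
If $\rho$ is large enough, then Lemma~\ref{ordinary} applies to
\[
\mu_n=f\bigl(\delta_{9n}-\delta_9+\sigma_1-\sigma_n+\eta(\delta_{18n}-\delta_{2n})\bigr)
\]
for each fixed power $n\ge9$ of $9$. If $\rho'$ is a power of $3$ that is large enough in terms of $\rho$, it also applies to
\[
\mu'=f\rho'm(\delta_{9\rho}-\delta_9+\sigma_1)\qquad\text{and}\qquad\mu''=f\rho'm(\delta_9-\delta_3).
\]
\end{lemma}
\begin{proof}
Only the strict models need to be found. For $\mu'$ and $\mu''$ we have $\beta=0$. For large $\rho'$, the path model has densities less than $1$ by \eqref{density}, and Lemma~\ref{positive} makes it strict.

For $\mu_n$, take $\alpha=\frac\rho2(\delta_{18n}-\delta_{2n})$. The path model of $(f/C)\alpha$ is obtained from that of $\delta_{18}-\delta_2$ by subdivision with length $n$ and factor $f\rho n/2C$. By \eqref{density}, its densities are $O(1/\rho n)$, with a constant independent of $n$ and $\rho$. This remains true after Lemma~\ref{positive} makes all entries positive.

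Let $M'$ be the resulting matrix without its first row, and put $\theta=\pi/36n$. The largest atom of $\alpha$ is $4\cos^2\theta$. Its weight in the spectral measure of $\ee_1$ is $\sin^2\theta/4n\le\sin^2\theta$. Applying $M'$ to the leading right singular vector gives
\[
\|M'\|^2\ge4\cos^4\theta>4\cos^22\theta .
\]
The atoms to be carried belong to $\delta_{9n}$ or $\delta_{2n}$. There are at most $11n$ of them, and they lie in $(0,4\cos^22\theta]$. Lemma~\ref{sheets} gives a positive model that carries them and has densities $O(1/\rho)$. So one value of $\rho$ works for all $n$.
\end{proof}

\subsection{The branch containing the twins}
Let $\Omega=\{(3\pm\sqrt5)/2\}=\{4\cos^2(\pi/5),4\cos^2(2\pi/5)\}$. These two points are not atoms of any $\delta_n$. In a model with measure $\alpha$, let $\nu$ be the vector in the column coordinate space that corresponds to the function $(4-\lambda)/\lambda$ on $\supp\alpha$. Thus $M\nu=\xi_1\ee_1$.

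\begin{lemma}\label{rootmodel}
There is an absolute constant $s=2^{i_0}3^{-j_0}$, with $i_0\ge6$, such that the following holds for every power $n\ge81$ of $9$ and every $\kappa$ exceeding an absolute constant. The measure $(\kappa/2n)\delta_{2n}$ has a strict model that is an orthogonal sum of its path model, a summand $M''$ carrying the nonzero atoms of $\delta_9$, and a $2\times2$ summand $M_\Omega$ carrying $\Omega$. The coordinate vector $\hat t$ of its first column has nonzero components on both right singular vectors of $M_\Omega$, and
\begin{equation}\label{that}
\hat t\perp Z,\qquad\ip{\hat t}\zeta=\sqrt2,\qquad\ip{\hat t}\nu=s\sqrt2 .
\end{equation}
Here $Z$ is spanned by the domain of $M''$ and the right singular vectors of the path model that belong to $\supp\delta_{18}$.
\end{lemma}
\begin{proof}
Start with the path model on $2n$ vertices. Call its last $54$ vertices the \emph{tail}, and let $z=2n-54$ be the preceding vertex, which is a column. The entries of $\nu$ are $\zeta_1,-\zeta_2,\zeta_3,\dots$. The tail is itself a path model of a multiple of $\delta_{54}$, and the restrictions of $\zeta/\sqrt\kappa$ and $\nu/\sqrt\kappa$ to it do not depend on $n$ or $\kappa$. Up to a positive factor, a singular vector for $4\cos^2\theta$ has entry $\sin j\theta$ at vertex $j$. As $36\mid z$, those belonging to $\supp\delta_{18}$ vanish at $z$. They therefore restrict to singular vectors of the tail, none of which is the leading one.

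Apply Lemma~\ref{positive} to the subpath starting at $z$, and then apply Lemma~\ref{sheets} to the tail and the four nonzero atoms of $\delta_9$. Now $z$ and the enlarged tail induce a complete bipartite graph. Let $x_0,y_0$ be the positive leading unit singular vectors of the tail, with singular value $2\cos(\pi/108)$.

Consider unit vectors $y$ near $y_0$ that are supported on the tail and orthogonal to $Z$. The ratio $\ip y\nu/\ip y\zeta$ is not constant near $y_0$, since $(4-\lambda)/\lambda$ takes distinct values at distinct atoms of $\delta_{54}$. So its values cover an interval of positive numbers. The numbers $2^i3^{-j}$ with $i\ge6$ are dense in $(0,\infty)$. Fix $y$, close to $y_0$, for which the ratio is such a number $s$.

Lemma~\ref{positive}, applied to the unweighted path on four vertices, gives a positive $2\times2$ matrix $M_\Omega$ with squared singular values $\Omega$. Let $x_1,y_1$ be its positive leading unit singular vectors. Following Fiedler's coupling of Perron vectors~\cite{fiedler}, form $M\oplus M_\Omega$ and rotate by a small angle $\epsilon$ in the planes $(x_0,x_1)$ and $(y,y_1)$. To first order, the two new off-diagonal blocks are
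\[
\epsilon\,x_1\bigl(M^tx_0-\|M_\Omega\|y\bigr)^t\qquad\text{and}\qquad\epsilon\,\bigl(My-\|M_\Omega\|x_0\bigr)y_1^t .
\]
Since $\|M_\Omega\|<2\cos(\pi/108)$ and $y$ is close to $y_0$, the vertices from $z$ onwards again induce a complete bipartite graph with positive weights. The path before $z$ is unchanged.

On the two new columns, $\zeta$ equals $\ip y\zeta\sin\epsilon\cdot y_1$, and $\ip y\zeta$ is a fixed positive multiple of $\sqrt\kappa$. For large $\kappa$, choose $\epsilon$ so that the smaller of these two entries is $\sqrt2$, and call its column the first column. Then \eqref{that} holds. All entries of $\zeta$ are at least $\sqrt2$, so all densities are less than $1$ by \eqref{density}. The components of $\hat t$ in $M_\Omega$ are nonzero, because the singular vectors of a positive $2\times2$ matrix have no zero entry.

Finally, apply Lemma~\ref{positive} to the whole model, with a much smaller parameter $\epsilon'$. This disturbs \eqref{that} by $O(\epsilon')$. On the columns after $z$, a basis of $Z$ and the vectors $\zeta,\nu,\hat t$ have linearly independent restrictions. By the implicit function theorem, a rotation of these columns of size $O(\epsilon')$ restores \eqref{that}. It changes the entries that were originally zero only by $O(\epsilon'^2)$. Hence the final model is strict.
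\end{proof}

\begin{lemma}\label{root}
Let $n$ be a sufficiently large fixed power of $9$. For large $m$, there is a branch with measure
\[
\mu_*=f(\delta_9-\sigma_1+\eta\delta_{2n})
\]
that contains twins $u,v\in X\setminus\Pi$ with $\ee_u+\ee_v=e'+e''$, where
\begin{itemize}[nosep]
\item $e'$ is a combination of the spectral components of $\one_\Pi$ for $WW^t/q^2$ at atoms outside $\supp\delta_{18}$;
\item $e''$ is a sum of eigenvectors of $WW^t/q^2$ that have eigenvalues in $\Omega$ and vanish on $\Pi$.
\end{itemize}
\end{lemma}
\begin{proof}
\emph{Step 1: the neighbourhood of the twins.}
Form \eqref{spaces} for the measure $\mu_*+(4-\lambda)\lambda^{-1}(m\Delta_0+\Delta_1)$, where $\Delta_0>0$ and $\Delta_1$ are measures on $\Omega$ to be chosen. In this proof $\one$ denotes the indicator of $\supp\mu_*$, so $\varpi$ and $\nu=(4-\lambda)\lambda^{-1}\one$ vanish on $\Omega$. Write the inner product of $\YY$ as $m\ip\cdot\cdot_0+\ip\cdot\cdot_1$.

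We seek a number $\gamma\in\OO$ and a function $t\in\YY$, both independent of $m$, such that
\begin{equation}\label{tconditions}
\ip t\one=\ip tt=2q,\qquad\ip t\nu=2Cs(m-\gamma),\qquad\ip t{t/\lambda}=C^2\bigl(\gamma m-\tfrac12\gamma^2\bigr),\qquad\ip t{\lambda\one}_1=0 .
\end{equation}
Put $t=1$ on $\Omega$. On $\supp\delta_{2n}$, let $t$ be a polynomial $t_0$ vanishing on $\supp\delta_{18}$. On the nonzero atoms of $\delta_9$, let $t$ be a polynomial $t_1$.

First consider the coefficients of $m$ in \eqref{tconditions}. Apply Lemma~\ref{rootmodel} with $\kappa=f\rho n/C$. The vector $\sqrt2\,\hat t$, written in the singular vectors with inner product $\ip\cdot\cdot_0/C$, gives a real solution $(t_0,\Delta_0,\gamma)$. The two linear conditions on $t_0$ are
\[
\int t_0\,d\delta_{2n}=\frac{4Cs}{f\rho},\qquad\int\frac{4t_0}{4-\lambda}\,d\delta_{2n}=\frac{4C(1+s)}{f\rho},
\]
and both right sides lie in $2^8\OO$. The polynomials $\psi_9^2$ and $\psi_9-\psi_{27}$ vanish on $\supp\delta_{18}$. By \eqref{moments}, their pairs of integrals are $(4n,\text{an integer})$ and $(0,144n)$. So the linear conditions have a solution in $\OO[\lambda]$, and hence such solutions are dense among the real ones.

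Choose $t_0\in\OO[\lambda]$ and $\gamma\in\OO$ near the real solution. The two quadratic conditions then prescribe $\int d\Delta_0$ and $\int\lambda^{-1}d\Delta_0$ as elements of $\OO$. They determine a nearby positive $\Delta_0$, all of whose moments lie in $\OO$ because $\lambda^2-3\lambda+1=0$ on $\Omega$. A small rotation of the columns makes the perturbed $\hat t$ the first coordinate vector again, and the model stays strict.

For the constant terms in \eqref{tconditions}, take
\[
t_1=-\frac{Cs\gamma}{4f}\,(4-\lambda)\psi_3\in\OO[\lambda].
\]
By \eqref{moments} and $\psi_3(0)=-2$, we get $\ip t\one_1=\ip t{\lambda\one}_1=0$ and $\ip t\nu_1=-2Cs\gamma$. The two quadratic conditions determine a signed measure $\Delta_1$ with moments in $\OO$. This establishes \eqref{tconditions}.

Define $e\in\XX$ by $e=t/q$ away from $0$ and $e(0)=-(1-\gamma/m)/s$. The point $0$ has weight $f=2s^2$ in $\XX$. Hence \eqref{tconditions} gives
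\begin{equation}\label{econditions}
\begin{gathered}
\ip e\one=fe(0)+q^{-1}\ip t{\one+\nu}=2,\qquad\ip ee=fe(0)^2+4q^{-2}\ip t{t/\lambda}=2,\\
W^*e=2t,\qquad\ip e\varpi=2\ip e\one-q^{-1}\ip{W^*e}\one=0 .
\end{gathered}
\end{equation}

\smallskip\noindent\emph{Step 2: the lattices.}
The domain of $t$ consists of four pieces: $\supp\delta_{18}$, the rest of $\supp\delta_{2n}$, the nonzero atoms of $\delta_9$, and $\Omega$. Let $\Lambda$ consist of the functions that agree with an element of $D^{-1}\Z[\lambda]$ on each piece, where $D$ is a fixed power of $3$ such that $t\in\Lambda$. Both $\ip\cdot\cdot_0$ and $\ip\cdot\cdot_1$ take values in $\OO$ on $\Lambda$. Put
\[
L_Y=\Z\one+\Z t+\Z\,q(4-\lambda)\one+q^2\Lambda,\qquad\widehat L=\Z\one+\Z\varpi+\Z e+WL_Y .
\]
Then $W^*\widehat L\subseteq L_Y$. For large $m$, all inner products in $L_Y$, and hence in $\widehat L$, are even integers. Here we use $\vol(\mu_*)=2f\rho n^2m$ and $|\mu_*|=f\rho nm$. In particular, $L_X=\widehat L\cap e^\perp$ is the projection of $\widehat L$ onto $e^\perp$.

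We apply Lemma~\ref{rounding} with $g=h=1$. On one side we take $e^\perp$ with the vectors $\one-e$ and $\varpi$. On the other we take $\YY$ with the vectors $\one$ and $t$. The map is $W$ followed by projection onto $e^\perp$. Condition (R3) has just been shown. For (R4), note that $-e/\sqrt2$ differs by $o(1)$ from the normalized indicator of $0$. A rotation tending to the identity therefore carries $e^\perp$ to the functions vanishing at $0$. Now map the normalized indicators of the other points to singular vectors of the model from Step 1.

We turn to (R1). The number $\ip t{(4-\lambda)\one}$ is $m$ times a fixed element of $(f/2)\OO$. This gives $\ip{L_Y}t\subseteq2q\Z$. Next, $\ip{Wy}\varpi=q\int\lambda y\,d\mu_*$. This equals $q\|\varpi\|^2$ for $y=\one$, is $qm$ times a fixed element of $(f/2)\OO$ for $y=t$, and lies in $(q^2f/64D)\Z$ for $y\in q\Lambda$. In each case it is a multiple of $\|\varpi\|^2=2f\rho nm$ for large $m$. For the homomorphism, restrict functions to the nine points of $\supp\delta_{18}$, and send $1,\lambda,\lambda^2,\dots,\lambda^8$ to $1,4,0,\dots,0$. This functional is integral on both lattices and vanishes on $t$, $e$ and $\varpi$.

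For (R2), the bound on generators is clear. We have $L_Y\subseteq\spn(\one,t)+q\Lambda$, so the nonzero distances in $\YY$ are at least $cq$, where $c$ denotes a positive constant. For the other side, put $w=(t-qe(0)\one)/\lambda\in\YY$. Then $\spn(\one,\varpi,e)=\spn(e,W\one,Ww)$. The angle between $e$ and the range of $W$ tends to $\pi/2$, and $\|Wy\|\ge cq\|y\|_\infty$. So it suffices to show that the sup-norm distance from any $y\in L_Y$ to $\spn(\one,w)$ is zero or at least $c$.

Let $V=\spn(\one,\one/\lambda,t/\lambda)$. This is a fixed subspace, rational with respect to $\Lambda$, and it contains $w$. If $y\notin V$, the claim follows from $y\in\Lambda$. Suppose that $y=a_0\one+a_1\one/\lambda+a_2t/\lambda$. The five fixed vectors $\one,\lambda\one,t,\one/\lambda,t/\lambda$ are linearly independent, so $a_1/q^2$ and $a_2/q^2$ are rationals with bounded denominators. The number $qe(0)=O(q)$ also has bounded denominator. Modulo $\spn(\one,w)$, the vector $y$ equals $(a_1+qe(0)a_2)\one/\lambda$, and this coefficient is zero or at least $cq^2$ in absolute value. The distance from $\one/\lambda$ to $\spn(\one,w)$ is at least $c/q$. The claim follows.

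\smallskip\noindent\emph{Step 3: adding the twins.}
Lemma~\ref{rounding} gives a graph in which $t$ is the indicator of a set of $2q$ vertices. Add two vertices $u,v$ adjacent to this set, and extend the embedding by $e\mapsto\ee_u+\ee_v$. By \eqref{econditions}, the component of $Wy$ along $e$ is $\ip yt\,e$. So the enlarged graph realizes $W$ and $W^*$, and it is a branch with measure $\mu_*$.

Let $e'$ and $e''$ be the parts of $e$ on $\supp\mu_*$ and on $\Omega$. The function $e'$ vanishes on $\supp\delta_{18}$, while $\varpi$ is nonzero at every atom of $\mu_*$. Functions supported on $\Omega$ are orthogonal to $\varpi$, and their images are constant on $\Pi$, so these images vanish on $\Pi$.
\end{proof}

\subsection{Assembling the graph}
\begin{proof}[\textbf{Proof of Theorem~\ref{main3}(iii)}]
The constants $s$, $f$ and $C$ have been fixed. Choose $\rho$ and $\rho'$ as in Lemma~\ref{families}, then a sufficiently large power $n_0$ of $9$, and finally a sufficiently large $m$. Put
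\[
n_1=mn_0/9,\qquad a=9\rho mn_1,\qquad b=18n_1,\qquad\omega_n=\delta_{9n}-\sigma_n+\eta\delta_{18n}.
\]
Then $a$ is odd, $b$ is even, and $\eta b=a$. Take the following branches.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lll@{}}
\toprule
Measure divided by $f$ & Mass divided by $f$ & Source\\
\midrule
$\delta_9-\sigma_1+\eta\delta_{2n_0}$ & $\rho mn_0$ & Lemma~\ref{root}\\
$\omega_{n_0}-(\delta_9-\sigma_1+\eta\delta_{2n_0})$ & $8\rho mn_0$ & $\mu_{n_0}$\\
$\omega_{9n}-\omega_n$ \ $(n=n_0,9n_0,\dots,n_1/9)$ & $72\rho mn$ & $\mu_9$, length $n$, factor $n$\\
$\delta_{9\rho n_1}-\delta_{9n_1}+\sigma_{n_1}$ & $\rho mn_0$ & $\mu'$, length $n_1$, factor $n_1/(\rho'm)$\\
$\delta_{3n}-\delta_n$ \ $(n=9\rho n_1,27\rho n_1,\dots,a/3)$ & $2n$ & $\mu''$, length $n/3$, factor $n/(3\rho'm)$\\
\bottomrule
\end{tabular}
\end{center}
The last three rows use Lemma~\ref{subdivide}. Their factors are powers of $3$ of size at least $n_0/(9\rho')$, and $\mu_9,\mu',\mu''$ do not depend on $n_0$. So these subdivisions exist once $n_0$ is large. The measures in the table add up to $f(\delta_a+\eta\delta_b)$, which has mass $2fa$. Every entry of the second column is a multiple of $a/m=\rho mn_0$.

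Add a set $H$ of $2fa\ge q$ new vertices. Join each port biregularly to $H$, giving every port vertex $q$ new neighbours. A branch with measure $\mu$ then contributes $q|\mu|/(fa)$ edges at each vertex of $H$. These numbers are integers and add up to $2q$. We obtain a simple bipartite $2q$-regular graph $G$.

Let $A_0$ be the adjacency matrix of $G-H$, and let $\chi$ be the indicator of the union of the ports. Each $A_0^j\chi$ is constant on every port. Hence the smallest $A$-invariant subspace containing $\one_H$ is
\[
\mathcal Z=\spn\{\one_H,\chi,A_0\chi,A_0^2\chi,\dots\}.
\]
Consider the function that equals $1$ on $H$ and $g_\theta$ on each branch. By \eqref{response}, the matrix $2q\cos\theta\,I-A$ maps it to $-2q\sin\theta\,|H|^{-1}\sum_\mu F_\mu(\theta)\,\one_H$. By \eqref{tangent}, $\sum_\mu F_\mu(\theta)=fa(\tan a\theta+\tan b\theta)$. Therefore
\[
\bigl\langle\one_H,(2q\cos\theta\,I-A)^{-1}\one_H\bigr\rangle=-\frac{|H|\cos a\theta\cos b\theta}{q\sin\theta\,\sin(a+b)\theta}.
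\]
The eigenvalues of $P$ on $\mathcal Z$ are the poles of this function of $\cos\theta$, so they have the form $\cos(j\pi/(a+b))$.

Let $u,v,e',e''$ be as in Lemma~\ref{root}. No atom of the first branch outside $\supp\delta_{18}$ is an atom of another branch. So the spectral components that make up $e'$ are also spectral components of $\chi$ for $A_0^2/q^2$, and $e'\in\mathcal Z$. The eigenvectors that make up $e''$ vanish on the port, so they remain eigenvectors of $A^2$ in $G$. Thus $e''$ involves only the eigenvalues $\pm\cos(\pi/5)$ and $\pm\cos(2\pi/5)$ of $P$.

It follows that $T_\tau(P)$ fixes $\ee_u+\ee_v$ for $\tau=10(a+b)$. Since $a+b$ is odd, Lemma~\ref{twins} gives perfect state transfer from $u$ to $v$ in the component of $G$ containing them. The valency is $2Cm$. Set $K=2^{2i_0+8}$. Taking $C=3^iKd/2$ for $0\le i\le5$ gives the valency $Kd\,3^j$ for all large $j$.
\end{proof}

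\end{document}
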